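\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{icorollary}[itheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\hg}{h^{\operatorname{g}}}
\newcommand{\htop}{h_{\operatorname{top}}}
\newcommand{\Ent}{\operatorname{H}}
\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}

\title[Intrinsic ergodicity for recognisable random substitutions]{A short proof of the classification of intrinsic ergodicity for recognisable random substitutions}
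\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gohlke and Mitchell proved that, for a primitive, geometrically compatible and recognisable random substitution, the measures of maximal entropy on the geometric hull are the shuffle-invariant measures, and that there is just one of them exactly when an explicit finite Markov chain is ergodic in inverse time. We give a short, self-contained proof of both statements under the same hypotheses. It rests on an entropy inequality for a single inflation word and a counting identity for Kakutani--Rokhlin towers. We also shorten the proof that inflation words determine the topological entropy, and we show that there are at most as many ergodic measures of maximal entropy as there are letters.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{random substitution} offers each letter of a finite alphabet a finite list of words by which it may be replaced, with a separate choice at every occurrence. Such rules were used by Godr\`eche and Luck \cite{GL} to introduce disorder into quasiperiodic tilings. The resulting subshifts keep the hierarchical structure of substitution systems, but they typically have positive entropy and many invariant measures. It is then natural to ask which measures have maximal entropy, and whether the system is \emph{intrinsically ergodic}, meaning that only one measure does.

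The topological entropy was identified with the growth rate of the number of inflation words by Gohlke \cite{G} for compatible rules, and by Mitchell \cite{M} for rules of constant length; see \cite{BLS} for recent work on evaluating this rate. Intrinsic ergodicity was established for a class of recognisable rules by Gohlke, Mitchell, Rust and Samuel \cite{GMRS}. Gohlke and Mitchell \cite{GM} then treated the tiling flows of all primitive, geometrically compatible and recognisable rules. They showed that a measure has maximal entropy if and only if it is invariant under the \emph{shuffle group} of Fokkink, Rust and Salo \cite{FRS}. They also showed that uniqueness is equivalent to the ergodicity, in inverse time, of an explicit sequence of stochastic matrices $(Q_n)$, and that it can fail.

The proof in \cite{GM}, which is the only one we know of, attaches a transfer operator to each choice of production probabilities. It establishes continuity and a composition law for these operators, and finds the unique entropy maximiser in each fibre of the desubstitution map by studying equality in entropy inequalities for blocks of all lengths. It then develops a theory of inverse limit measures, whose uniqueness is decided with limit measures of random words and Dobrushin's coefficient. The formula for the topological entropy enters as a further ingredient.

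In this work, we prove the classification without these steps. Call an invariant measure \emph{flat} if inflation words of the same level and type have the same frequency. The argument consists of three observations.
\begin{enumerate}
\item The \emph{smallest} of the level-$n$ growth rates of inflation words is non-decreasing in $n$, and its increments bound the gap to the largest. So all rates have a common limit.
\item Redrawing all level-$n$ inflation words uniformly and independently never lowers the entropy, and for large $n$ brings it close to this limit. A measure that is not flat gains entropy for some $n$, which can be seen from a single inflation word. A flat measure is left unchanged, because its frequencies at all higher levels are.
\item A measure that is flat at level $n+1$ is flat at level $n$, with type weights multiplied by $Q_n$. This does not require invariance. It therefore applies to averages over finite orbit segments, which realise the columns of $Q_n\cdots Q_{m-1}$ exactly.
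\end{enumerate}
Apart from elementary properties of Shannon entropy, we only import the basic facts on suspension flows listed in Section~\ref{SUBSEC:hull}.

Several ingredients have precedents. The equivalence of flatness and shuffle invariance is in \cite[Sec.~8]{GM}, and the redrawn measure and its entropy are a special case of the construction in \cite[Sec.~6]{GM}. Versions of Lemmas~\ref{LEM:decomposition} and~\ref{LEM:determination} also appear in \cite{GM}, as does a two-parameter relative of inequality \eqref{EQ:gap}; we prove what we need. That maximal entropy forces exchangeable patterns to be equally likely is a known principle \cite{BS,GP}. Describing invariant measures by tower weights, and bounding the number of ergodic ones by the number of towers, is standard for Bratteli diagrams, fusion tilings and $S$-adic systems \cite{BHL,BKMS,FS}. The compactness argument for backward products of stochastic matrices goes back to Kolmogorov \cite{K} and Blackwell \cite{B}.

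\subsection*{Outline}
Section~\ref{SEC:prelim} contains the definitions and Section~\ref{SEC:results} the statements. We count inflation words in Section~\ref{SEC:growth} and build the towers in Section~\ref{SEC:towers}. The measures of maximal entropy are identified in Section~\ref{SEC:resampling}, and their uniqueness is decided in Section~\ref{SEC:uniqueness}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Symbolic notation}
Let $\A$ be an alphabet with $d$ letters. We write $|v|$ for the length of a word $v$, and $|v|_u$ for the number of occurrences of a word or letter $u$ in $v$. The left shift is denoted by $S$. In a given subshift, $[u]$ is the set of points that read $u$ from position $0$ onwards. The standard basis vectors of $\mathbb R^\A$ are denoted by $e_b$.

\subsection{Random substitutions}
A \emph{random substitution} $\vartheta$ assigns to each $a\in\A$ a non-empty finite set $\vartheta(a)$ of non-empty words. For a word $u=u_1\cdots u_r$, the set $\vartheta(u)$ consists of all $v_1\cdots v_r$ with $v_i\in\vartheta(u_i)$. Taking unions extends $\vartheta$ to sets of words and defines its powers, with $\vartheta^0(a)=\{a\}$. The elements of $\vartheta^n(a)$ are the \emph{inflation words} of level $n$ and type $a$. Subwords of inflation words are \emph{legal}, and $X\subset\A^\Z$ is the subshift of sequences with only legal subwords. We set $N_n(u)=\#\vartheta^n(u)$.

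A \emph{marginal} of $\vartheta$ is a substitution obtained by selecting one word from each $\vartheta(a)$. We call $\vartheta$ \emph{primitive} if one of its powers has a primitive marginal. In that case there is $K\in\N$ such that
\begin{equation}\label{EQ:primitive}
\text{for each $b\in\A$, some word in $\vartheta^K(b)$ contains all letters.}
\end{equation}
We call $\vartheta$ \emph{geometrically compatible} if there are $\lambda>1$ and positive numbers $(L_a)_{a\in\A}$ such that the \emph{geometric length} $L(v)=\sum_a|v|_aL_a$ equals $\lambda L_b$ for all $b\in\A$ and $v\in\vartheta(b)$. Both properties are assumed throughout. The extreme values of $L_a$ are denoted by $L_{\min}$ and $L_{\max}$.

All words in $\vartheta^n(a)$ have geometric length $\lambda^nL_a$, so none is a proper prefix of another. Each word in $\vartheta^n(u_1\cdots u_r)$ thus splits uniquely as $v_1\cdots v_r$ with $v_i\in\vartheta^n(u_i)$, and
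\begin{equation}\label{EQ:product}
N_n(u_1\cdots u_r)=N_n(u_1)\cdots N_n(u_r).
\end{equation}
Images of legal words are legal, so substituting a point of $X$ letter by letter gives a point of $X$. Moreover, every letter occurs in a point of $X$, and hence so does every inflation word. Indeed, since $\lambda>1$, there is a legal word of length $2r+1$ for each $r$. By \eqref{EQ:primitive}, one of its images under $\vartheta^K$ contains the given letter with at least $r$ letters on either side, and compactness applies.

\subsection{Geometric hull}\label{SUBSEC:hull}
Let $Z$ be a subshift and $\tau\colon Z\to(0,\infty)$ a continuous function. The \emph{suspension} of $Z$ with roof $\tau$ is the space $\{(z,t):0\leqslant t\leqslant\tau(z)\}$, with $(z,\tau(z))$ glued to $(Sz,0)$, equipped with the flow that increases $t$ at unit speed. We use three classical facts; see \cite{A}, \cite[Ch.~6]{PP} and \cite{W}.
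\begin{enumerate}
\item[(S1)] The map $\rho\mapsto\rho\times\Leb$ is a bijection from the finite shift-invariant Borel measures on $Z$ with $\int\tau\,\mathrm d\rho=1$ to the flow-invariant Borel probability measures.
\item[(S2)] (Abramov's formula.) The entropy of $\rho\times\Leb$ is $\rho(Z)\,h(\rho/\rho(Z))$, where $h$ denotes entropy under the shift.
\item[(S3)] (Variational principle.) The supremum of these entropies is the topological entropy of the flow.
\end{enumerate}

The \emph{geometric hull} $Y$ of $\vartheta$ is the suspension of $X$ with roof $x\mapsto L_{x_0}$. Its points can be viewed as tilings of the line in which a tile labelled $a$ has length $L_a$. Let $\M$ be the set of finite $S$-invariant Borel measures $\mu$ on $X$ with
\[
\sum_{a\in\A}L_a\,\mu([a])=1 .
\]
The \emph{lift} of $\mu\in\M$ is $\widetilde\mu=\mu\times\Leb$, and the \emph{geometric entropy} $\hg(\mu)$ is the entropy of $\widetilde\mu$. It is \emph{maximal} if it equals $\htop(Y)$. In \cite{GM}, measures on $X$ are scaled to have mass one instead, which makes no difference to the statements below.

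\subsection{Recognisability and uniformity measures}
For $n\in\N_0$, consider the subshift
\[
Z_n=\{(x_i,v_i)_{i\in\Z}: x=(x_i)_{i\in\Z}\in X,\ v_i\in\vartheta^n(x_i)\text{ for all }i\}.
\]
We refer to $x$ as the \emph{type sequence}. A \emph{level-$n$ decomposition} of $y\in X$ consists of a point of $Z_n$ and an integer $0\leqslant j<|v_0|$ such that $y=S^j(\cdots v_{-1}.v_0v_1\cdots)$, where $v_0$ starts at position $0$ before shifting. We call $\vartheta$ \emph{recognisable} if every $y\in X$ has exactly one level-$1$ decomposition. The same then holds at all levels (Lemma~\ref{LEM:decomposition}).

Suppose that $\vartheta$ is recognisable, and choose a permutation $\alpha_a$ of $\vartheta^n(a)$ for each $a$. The associated \emph{level-$n$ shuffle} acts on a tiling in $Y$ by replacing each word $v_i$ of its level-$n$ decomposition with $\alpha_{x_i}(v_i)$, placed on the same interval. The shuffles of all levels make up the \emph{shuffle group}.

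\begin{definition}
A measure $\mu\in\M$ is a \emph{uniformity measure} if every shuffle preserves $\widetilde\mu$.
\end{definition}

\subsection{The inverse-time Markov chain}
For recognisable $\vartheta$ and $n\in\N_0$, define
\begin{equation}\label{EQ:Q}
(Q_n)_{ab}=\frac{L_a}{\lambda L_b}\sum_{u\in\vartheta(b)}\frac{N_n(u)}{N_{n+1}(b)}\,|u|_a\qquad(a,b\in\A).
\end{equation}
This is the matrix $Q(\mathbf P^{n,1})$ of \cite{GM}. It is column stochastic, because $\sum_{u\in\vartheta(b)}N_n(u)=N_{n+1}(b)$ by Lemma~\ref{LEM:decomposition}.

\begin{definition}
The sequence $(Q_n)_{n\in\N_0}$ is \emph{ergodic in inverse time} if, for each $n$, all columns of $Q_n\cdots Q_{m-1}$ converge to one and the same vector as $m\to\infty$.
\end{definition}

\section{Main results}\label{SEC:results}

The following three theorems are Theorems A, C and D of \cite{GM}. The first does not assume recognisability.

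\begin{itheorem}\label{THM:entropy}
If $\vartheta$ is primitive and geometrically compatible, then for every $a\in\A$,
\[
\lim_{n\to\infty}\frac{\log\#\vartheta^n(a)}{\lambda^nL_a}=\htop(Y).
\]
\end{itheorem}

The next two form the classification.

\begin{itheorem}\label{THM:mme}
If $\vartheta$ is primitive, geometrically compatible and recognisable, then $\mu\in\M$ has maximal geometric entropy if and only if it is a uniformity measure.
\end{itheorem}

\begin{itheorem}\label{THM:unique}
Under the hypotheses of Theorem~\ref{THM:mme}, the following are equivalent: $Y$ is intrinsically ergodic; there is exactly one uniformity measure; $(Q_n)_{n\in\N_0}$ is ergodic in inverse time.
\end{itheorem}

The proof also limits the extent to which uniqueness can fail. Full support was shown in \cite{GM}, while the bound is not stated there.

\begin{icorollary}\label{COR:finite}
Under the hypotheses of Theorem~\ref{THM:mme}, there are at most $\#\A$ ergodic measures of maximal entropy on $Y$, and all measures of maximal entropy have full support.
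\end{icorollary}

\section{Growth of inflation words}\label{SEC:growth}

\subsection{A common growth rate}
Set
\[
g_n(a)=\frac{\log N_n(a)}{\lambda^nL_a},\qquad g_n^-=\min_{a\in\A}g_n(a),\qquad g_n^+=\max_{a\in\A}g_n(a).
\]
With $C=\log(d+1)/L_{\min}$, there are at most $\exp(C\ell)$ words of geometric length at most $\ell$. In particular, $g_n^+\leqslant C$.

\begin{lemma}\label{LEM:growth}
There is a number $g$ such that $g_n(a)\to g$ for all $a\in\A$.
\end{lemma}

\begin{proof}
If $u\in\vartheta^k(b)$, then $\vartheta^n(u)\subset\vartheta^{n+k}(b)$. By \eqref{EQ:product},
\[
g_{n+k}(b)\geqslant\sum_{a\in\A}\frac{|u|_aL_a}{\lambda^kL_b}\,g_n(a),
\]
and the coefficients sum to one. Taking $k=1$ shows that the bounded sequence $(g_n^-)$ is non-decreasing. Let $g$ be its limit. For $k=K$ and $u$ as in \eqref{EQ:primitive}, every coefficient is at least $c=L_{\min}/(\lambda^KL_{\max})$. Hence
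\begin{equation}\label{EQ:gap}
g_{n+K}^--g_n^-\geqslant c\,(g_n^+-g_n^-).
\end{equation}
The left-hand side tends to zero, so $g_n^+\to g$ as well.
\end{proof}

\subsection{Topological entropy}
This subsection is not used in the rest of the paper.

\begin{proof}[Proof of Theorem~\ref{THM:entropy}]
We show that $\htop(Y)=g$ using separated and spanning sets. For each $v\in\vartheta^n(a)$, choose $y_v\in[v]$. Two distinct such words have a common prefix, possibly empty, followed by different letters $b$ and $b'$. At some time before $\lambda^nL_a$, the orbits of the corresponding points $(y_v,0)$ therefore lie in the disjoint compact sets $[b]\times\{0\}$ and $[b']\times\{0\}$. This gives a $(\lambda^nL_a,\varepsilon)$-separated set of size $N_n(a)$, with $\varepsilon>0$ independent of $n$. Thus $\htop(Y)\geqslant g$.

Let $P(\ell)$ count the words of geometric length at most $\ell$ that occur in $X$. For every $\varepsilon>0$ there is $R\geqslant1$ such that tilings are $\varepsilon$-close if they agree on $[-R,R]$ after a translation by at most $1/R$. An orbit segment of duration $\ell$ is then determined up to $\varepsilon$ by the word whose tiles meet $[-R-1,\ell+R+1]$ and by the position of its first tile up to $1/R$. The number of such positions is bounded independently of $\ell$, so $\htop(Y)\leqslant\limsup_{\ell\to\infty}\ell^{-1}\log P(\ell)$.

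Fix $n$. A word $w$ counted by $P(\ell)$ extends to arbitrarily long legal words. It thus lies in an inflation word of level at least $n$, and hence in an element of $\vartheta^n(u)$ for some word $u$. After discarding the letters of $u$ whose images miss $w$, we have $\lambda^nL(u)\leqslant\ell':=\ell+2\lambda^nL_{\max}$. There are at most $\exp(C\lambda^{-n}\ell')$ such $u$. Each has at most $\exp(g_n^+\ell')$ images by \eqref{EQ:product}, and each image has at most $(\ell'/L_{\min})^2$ subwords. Therefore $\htop(Y)\leqslant g_n^++C\lambda^{-n}$, which tends to $g$.
\end{proof}

\section{Tower structure of recognisable subshifts}\label{SEC:towers}

For the remainder of the paper, $\vartheta$ is recognisable.

\begin{lemma}\label{LEM:decomposition}
Every $y\in X$ has exactly one decomposition at each level. For $n,k\in\N_0$, the one at level $n+k$ is obtained by grouping the words of the one at level $n$ according to the level-$k$ decomposition of its type sequence. Moreover, $\vartheta^{n+k}(b)$ is the disjoint union of the sets $\vartheta^n(u)$ with $u\in\vartheta^k(b)$.
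\end{lemma}

\begin{proof}
Suppose that decompositions at levels $n$ and $k$ exist and are unique, as they do at levels $0$ and $1$. Grouping then produces a level-$(n+k)$ decomposition of $y$. Conversely, take any such decomposition, with symbols $(b_i,w_i)$, and choose any words $u^i\in\vartheta^k(b_i)$ with $w_i\in\vartheta^n(u^i)$. Splitting each $w_i$ along the letters of $u^i$ gives a level-$n$ decomposition of $y$, and the pairs $(b_i,u^i)$ give a level-$k$ decomposition of its type sequence. Both are unique, so $y$ determines all $b_i$, $u^i$ and $w_i$, with their positions. This proves uniqueness at level $n+k$. It also shows that there was only one choice for $u^i$. Since every pair $(b,w)$ with $w\in\vartheta^{n+k}(b)$ occurs in $Z_{n+k}$, the union is disjoint. Induction completes the proof.
\end{proof}

Concatenation is thus a continuous injection of $Z_n$ into $X$, and we regard $Z_n$ as a subset of $X$. For $v\in\vartheta^n(a)$, let $[a,v]_n\subset Z_n$ be the set where $(x_0,v_0)=(a,v)$. With $S$ the shift on $X$, the sets
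\[
S^j[a,v]_n,\qquad 0\leqslant j<|v|,
\]
form the \emph{tower} over $[a,v]_n$, and we call them \emph{level-$n$ floors of type $a$}. The finitely many level-$n$ floors are non-empty and compact, and they partition $X$. Hence they are clopen.

Cutting tilings at the endpoints of their level-$n$ words identifies $Y$ with the suspension of $Z_n$ with roof $\lambda^nL_{x_0}$. Note that this roof depends only on the type sequence. The lift $\widetilde\mu$ becomes $\mu|_{Z_n}\times\Leb$, as one sees on $Z_n\times[0,L_{\min})$. By (S1), restriction is therefore a bijection from $\M$ to the invariant measures on the subshift $Z_n$ for which the roof has integral one. In particular, for $\mu\in\M$, the numbers
\[
\pi^n_a(\mu)=\lambda^nL_a\sum_{v\in\vartheta^n(a)}\mu([a,v]_n)\qquad(a\in\A)
\]
form a probability vector $\pi^n(\mu)$, and
\begin{equation}\label{EQ:small}
0<\mu(Z_n)\leqslant\lambda^{-n}/L_{\min}.
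\end{equation}

\begin{lemma}\label{LEM:determination}
Two measures in $\M$ that agree on the sets $[a,v]_n$ for all large $n$ are equal.
\end{lemma}

\begin{proof}
Let $u$ be a word. For $j\leqslant|v|-|u|$, the floor $S^j[a,v]_n$ lies in $[u]$ if $u$ occurs in $v$ after exactly $j$ letters, and misses $[u]$ otherwise. Each tower has fewer than $|u|$ other floors. So every $\mu\in\M$ satisfies
\[
0\leqslant\mu([u])-\sum_{a\in\A}\sum_{v\in\vartheta^n(a)}|v|_u\,\mu([a,v]_n)\leqslant|u|\,\mu(Z_n),
\]
and the right-hand side tends to zero by \eqref{EQ:small}.
\end{proof}

\begin{definition}
Let $p$ be a probability vector on $\A$. A Borel measure on $X$, not necessarily invariant, is \emph{flat at level $n$ with weights $p$} if, for each $a$, it gives every level-$n$ floor of type $a$ the mass
\[
\frac{p_a}{\lambda^nL_aN_n(a)}.
\]
A \emph{flat measure} is an element of $\M$ that is flat at every level.
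\end{definition}

For $\mu\in\M$, flatness at level $n$ just means that $\mu([a,v]_n)$ does not depend on $v\in\vartheta^n(a)$, and the weights are then $\pi^n(\mu)$. By Lemma~\ref{LEM:determination}, a flat measure is determined by its sequence of weights.

\section{Resampling and maximal entropy}\label{SEC:resampling}

Let $\mu\in\M$ and $n\in\N_0$. The probability measure $\rho=\mu|_{Z_n}/\mu(Z_n)$ is the law of a stationary process $(x_i,v_i)_{i\in\Z}$. Keep the type sequence $x$ and, given $x$, redraw the words $v_i$ independently and uniformly from $\vartheta^n(x_i)$. The resulting law $\rho'$ on $Z_n$ is stationary and gives the roof the same integral as $\rho$. Hence there is a unique $\mu^{(n)}\in\M$ whose restriction to $Z_n$ is $\mu(Z_n)\rho'$.

\begin{lemma}\label{LEM:gain}
We have $\hg(\mu)\leqslant\hg(\mu^{(n)})$, with strict inequality if $\mu$ is not flat at level $n$. Moreover, $\hg(\mu^{(n)})\to g$ as $n\to\infty$.
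\end{lemma}

\begin{proof}
Let $\eta_n\in[0,\log d]$ be the entropy of the type process, which has the same law under $\rho$ and $\rho'$. By the chain rule, and since conditioning does not increase Shannon entropy,
\[
\Ent_\rho\bigl((x_i,v_i)_{i=1}^r\bigr)\leqslant\Ent(x_1,\ldots,x_r)+r\,\Ent_\rho(v_0\mid x_0).
\]
The definition of $\rho'$ gives
\[
\Ent_{\rho'}\bigl((x_i,v_i)_{i=1}^r\bigr)=\Ent(x_1,\ldots,x_r)+r\,\mathbb E[\log N_n(x_0)].
\]
Dividing by $r$ and letting $r\to\infty$, we obtain
\[
h(\rho)\leqslant\eta_n+\Ent_\rho(v_0\mid x_0)\leqslant\eta_n+\mathbb E[\log N_n(x_0)]=h(\rho').
\]
The second inequality is strict unless, under $\rho$, the word $v_0$ is uniform on $\vartheta^n(x_0)$ given $x_0$. This condition is flatness at level $n$. Multiplying by $\mu(Z_n)$ and using (S2) proves the first claim, and shows that
\[
\hg(\mu^{(n)})=\mu(Z_n)\,\eta_n+\sum_{a\in\A}\pi^n_a(\mu)\,g_n(a).
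\]
This tends to $g$ by \eqref{EQ:small} and Lemma~\ref{LEM:growth}.
\end{proof}

Flatness concerns one inflation word at a time. Nevertheless, flatness at the higher levels makes the level-$n$ words independent given their types.

\begin{lemma}\label{LEM:fixed}
If $\mu$ is a flat measure, then $\mu^{(n)}=\mu$ for all $n$.
\end{lemma}

\begin{proof}
Let $k\in\N_0$, $b\in\A$ and $u\in\vartheta^k(b)$. Let $E$ be the set of points in $Z_n$ whose type sequence lies in $[b,u]_k$. Resampling keeps the type sequence, so $\mu^{(n)}(E)=\mu(E)$. By Lemma~\ref{LEM:decomposition}, specifying $v_0,\ldots,v_{|u|-1}$ divides $E$ into the $N_n(u)$ sets $[b,w]_{n+k}$ with $w\in\vartheta^n(u)$. These sets have equal mass under $\mu$ by flatness, and equal mass under $\mu^{(n)}$ by construction. The two measures therefore agree on each of them. As $k$, $b$ and $u$ were arbitrary, Lemma~\ref{LEM:determination} applies.
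\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:mme}]
We show that both properties are equivalent to flatness. Lemma~\ref{LEM:gain} gives $\sup_{\mu\in\M}\hg(\mu)=g$, so $g=\htop(Y)$ by (S3).

If $\mu$ has maximal geometric entropy, resampling cannot increase it, so $\mu$ is flat by Lemma~\ref{LEM:gain}. If $\mu$ is a uniformity measure, it is flat because, for any $v,v'\in\vartheta^n(a)$, some level-$n$ shuffle maps $[a,v]_n\times[0,L_{\min})$ onto $[a,v']_n\times[0,L_{\min})$.

Conversely, let $\mu$ be flat, so that $\mu=\mu^{(n)}$ for all $n$ by Lemma~\ref{LEM:fixed}. Then $\hg(\mu)=\lim_n\hg(\mu^{(n)})=g$ is maximal. Also, the law $\rho'$ is unchanged by permuting each set $\vartheta^n(a)$, so the lift of $\mu^{(n)}=\mu$ is invariant under the level-$n$ shuffles. Hence $\mu$ is a uniformity measure.
\end{proof}

\section{Flat measures and intrinsic ergodicity}\label{SEC:uniqueness}

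It remains to decide when there is only one flat measure. The matrices $Q_n$ appear when we count floors.

\begin{lemma}\label{LEM:descent}
A measure that is flat at level $n+1$ with weights $p$ is flat at level $n$ with weights $Q_np$.
\end{lemma}

\begin{proof}
Let $F$ be a floor of the tower over $[a,v]_n$. By Lemma~\ref{LEM:decomposition}, the level-$(n+1)$ towers of type $b$ correspond bijectively to the choices of $u=u_1\cdots u_r\in\vartheta(b)$ and $v_i\in\vartheta^n(u_i)$ for $1\leqslant i\leqslant r$. The set $F$ is a union of level-$(n+1)$ floors, to which such a tower contributes one floor for each $i$ with $(u_i,v_i)=(a,v)$. Given $u$, there are $|u|_a$ choices for $i$ and $N_n(u)/N_n(a)$ choices for the other words. By \eqref{EQ:Q}, the mass of $F$ is
\[
\sum_{b\in\A}\frac{p_b}{\lambda^{n+1}L_bN_{n+1}(b)}\sum_{u\in\vartheta(b)}|u|_a\frac{N_n(u)}{N_n(a)}=\frac{(Q_np)_a}{\lambda^nL_aN_n(a)}.\qedhere
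\]
\end{proof}

In particular, every flat measure $\mu$ satisfies
\begin{equation}\label{EQ:chain}
\pi^n(\mu)=Q_n\cdots Q_{m-1}\,\pi^m(\mu)\qquad(n<m).
\end{equation}

\begin{lemma}\label{LEM:existence}
Let $b\in\A$. Every sequence of integers $m\to\infty$ has a subsequence along which, for some flat measure $\mu$ and all $n\in\N_0$,
\[
Q_n\cdots Q_{m-1}\,e_b\longrightarrow\pi^n(\mu).
\]
\end{lemma}

\begin{proof}
For each $w\in\vartheta^m(b)$ choose a point $y_w\in[b,w]_m$, and set
\[
\nu_m=\frac{1}{\lambda^mL_bN_m(b)}\sum_{w\in\vartheta^m(b)}\ \sum_{j=0}^{|w|-1}\delta_{S^jy_w}.
\]
This measure is flat at level $m$ with weights $e_b$. By Lemma~\ref{LEM:descent}, it is flat at each level $n<m$ with weights $Q_n\cdots Q_{m-1}e_b$. The case $n=0$ gives $\sum_aL_a\nu_m([a])=1$. The total masses are thus bounded, and a subsequence converges weakly to a measure $\mu$ with the same normalisation. By telescoping, $\nu_m\circ S^{-1}-\nu_m$ has total variation at most $2/(\lambda^mL_b)$, so $\mu\in\M$. Since floors are clopen, their masses converge along the subsequence. Hence $\mu$ is flat, and its weights are the limits of those of $\nu_m$.
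\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:unique}]
By the proof of Theorem~\ref{THM:mme}, each of the first two conditions says that there is exactly one flat measure. There is at least one by Lemma~\ref{LEM:existence}.

Suppose that $(Q_n)$ is ergodic in inverse time, and let $q^n$ be the common limit of the columns of $Q_n\cdots Q_{m-1}$. For a flat measure $\mu$, equation \eqref{EQ:chain} expresses $\pi^n(\mu)$ as a convex combination of these columns. Letting $m\to\infty$ gives $\pi^n(\mu)=q^n$ for all $n$, and this determines $\mu$.

Conversely, suppose that $\mu$ is the only flat measure, and fix $n$ and $b$. By Lemma~\ref{LEM:existence}, every subsequence of $(Q_n\cdots Q_{m-1}e_b)_m$ has a further subsequence that converges to $\pi^n(\mu)$. So the whole sequence converges to $\pi^n(\mu)$, which does not depend on $b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{COR:finite}]
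Applying Lemma~\ref{LEM:existence} to each letter in turn, we find flat measures $(\mu_b)_{b\in\A}$ and one sequence $m\to\infty$ along which $Q_n\cdots Q_{m-1}e_b\to\pi^n(\mu_b)$ for all $n$ and $b$. Let $\mu$ be any flat measure. Along a further subsequence, $\pi^m(\mu)$ converges to a probability vector $p$, and \eqref{EQ:chain} yields $\pi^n(\mu)=\sum_bp_b\,\pi^n(\mu_b)$ for all $n$. The flat measures $\mu$ and $\sum_bp_b\mu_b$ have the same weights, so they coincide. Ergodic measures are extreme points, and hence every ergodic measure of maximal entropy is one of the lifts $\widetilde{\mu_b}$.

A legal word $u$ lies in an inflation word of some level $k$. With $n=k+K$, it follows from \eqref{EQ:primitive} that every set $\vartheta^n(a)$ has an element $v$ containing $u$. If $\mu$ is flat and $a$ is chosen with $\pi^n_a(\mu)>0$, then $\mu([u])\geqslant\mu([a,v]_n)>0$. Thus $\mu$ and its lift have full support.
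\end{proof}

\begin{example}
Suppose that $\vartheta$ is also \emph{compatible}, meaning that $M_{ab}=|u|_a$ does not depend on the choice of $u\in\vartheta(b)$. Then $(Q_n)_{ab}=L_aM_{ab}/(\lambda L_b)$ for all $n$. This stochastic matrix is primitive by \eqref{EQ:primitive}, so the columns of its powers have a common limit, and $Y$ is intrinsically ergodic. A rule on five letters for which $(Q_n)$ is not ergodic is given in \cite[Sec.~8]{GM}.
\end{example}

\end{document}
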